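\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{yl}[thm]{Lemma}
\newtheorem{mt}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dy}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[2]{\langle#1,#2\rangle}

\begin{document}
\title[CscS metrics with varying Reeb field]{Constant scalar curvature Sasakian metrics with varying Reeb field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Constant scalar curvature Sasakian metrics with a given Reeb field are unique modulo automorphisms. We study what is left of this when the Reeb field varies. In dimension at most five, there are only finitely many such metrics modulo automorphisms and homotheties. In every sufficiently large odd dimension, we construct a simply connected toric Sasakian manifold carrying a whole sphere of them. This gives a negative answer to the isolation problem of Boyer, Huang, Legendre and T\o nnesen-Friedman.
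\end{abstract}
\maketitle

\section{Introduction}

A compact connected Riemannian manifold $(M,g)$ of dimension $2n+1$ is Sasakian when its metric cone $C(M)$ is K\"ahler. The Reeb field of $g$ lies in the Lie algebra $\mathfrak t$ of a maximal torus $T$ of CR automorphisms. With the complex structure of $C(M)$ held fixed, the Reeb field can be moved in an open convex cone $\mathfrak t^+\subset\mathfrak t$, the Sasaki cone. We call $\xi\in\mathfrak t^+$ \emph{cscS} if it is the Reeb field of a constant scalar curvature Sasakian metric on this complex cone. By transverse homothety, this property depends only on the ray of $\xi$.

For a fixed Reeb field, uniqueness is well understood. The Sasakian-Einstein case is due to Cho, Futaki and Ono \cite{CFO} and to Nitta and Sekiya \cite{NS}. Using the geodesics of Guan and Zhang \cite{GZ} and the method of Berman and Berndtsson \cite{BB}, Jin and Zhang \cite{JZ} proved that two cscS metrics with the same Reeb field and the same complex cone differ by an automorphism of the transverse holomorphic structure. Van Coevering \cite{vC} obtained the same conclusion for extremal metrics.

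Much less is known when the Reeb field varies. A Sasaki cone contains at most one Sasakian-Einstein ray \cite{MSY}, but it may contain several cscS rays \cite{Le,BT}. The natural substitute for uniqueness is therefore finiteness. Boyer, Huang, Legendre and T\o nnesen-Friedman asked whether cscS rays are at least isolated \cite[Problem 1]{open}, and the question is recorded as open in \cite{LST}. Finiteness was proved by Legendre \cite{Le} for toric $5$-manifolds whose moment cone has four facets, and by Boyer, Huang and Legendre \cite{BHL} inside two-dimensional subcones of $\mathfrak t^+$.

Our first result removes the hypothesis of a fixed Reeb field in low dimensions.

\begin{thm}\label{thm1}
Let $M$ be a compact Sasakian manifold of dimension at most five. Then $\mathfrak t^+$ contains only finitely many cscS rays. Consequently, modulo automorphisms and transverse homotheties, the complex cone $C(M)$ carries only finitely many cscS metrics with Reeb field in $\mathfrak t^+$.
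\end{thm}

Our main result shows that in general not even local uniqueness survives.

\begin{thm}\label{thm2}
For every $d\geq1$ there is $n(d)$ with the following property. For each $n\geq n(d)$ there is a compact simply connected toric Sasakian manifold of dimension $2n+1$ whose space of rays $\mathfrak t^+/\R_{>0}$ contains an embedded $d$-sphere consisting of cscS rays. Each of the resulting cscS structures is isomorphic, up to transverse homothety, to only finitely many of the others.
\end{thm}

The number $n(d)$ is not explicit, and we do not determine the first dimension in which finiteness fails.

We prove Theorem \ref{thm2} by prescribing the Einstein-Hilbert functional on a linear slice of $\mathfrak t^+$ so that it has a sphere of critical points. We then realize it exactly by the moment cone of a smooth manifold. The metrics come from He's existence theorem \cite{He}, and stability is checked with the radial inequality of Zhou and Zhu \cite{ZZ}.

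Section \ref{s2} collects the facts we need from toric Sasakian geometry. Theorem \ref{thm1} is proved in Section \ref{s3}. We construct the moment cones in Section \ref{s4} and prove Theorem \ref{thm2} in Section \ref{s5}.

\section{Preliminary Results in Toric Sasakian Geometry}\label{s2}

Let $\bV(\xi)$ and $\bS(\xi)$ be the volume and the total transverse scalar curvature of a Sasakian metric with Reeb field $\xi$. The Einstein-Hilbert functional $\bH=\bS^{n+1}/\bV^n$ is homogeneous of degree zero on $\mathfrak t^+$. Every cscS Reeb field is a critical point of $\bH$ \cite{Le,EH}. Moreover, $\bH$ is rational and tends to $+\infty$ at the boundary of the space of rays \cite{BHL}.

Let $\mathcal C=\{\ell_F\geq0\}\subset\R^{n+1}$ be a polyhedral cone containing no line. Its facets $F$ are labelled by linear functions $\ell_F$, which lie in a lattice $\Lambda$ of the dual space. We call $\mathcal C$ \emph{good} if, for each extreme ray $v$, the labels of the facets containing $v$ form a basis of $\Lambda\cap v^\perp$. A good cone is the moment cone of a compact toric Sasakian manifold $M$, and $\mathfrak t^+$ is the interior of its dual cone \cite{Ler1,MSYt}. If the labels generate $\Lambda$, then $M$ is simply connected \cite{Ler2}.

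Let $dx$ be Lebesgue measure, and define $d\sigma$ on $F$ by $d\sigma\wedge d\ell_F=\pm dx$. Up to positive constants, which we drop, we have \cite{Le}
\begin{equation}\label{VS}
\bV(\xi)=\int_{\mathcal C}e^{-\xi}\,dx,\qquad \bS(\xi)=\int_{\partial\mathcal C}e^{-\xi}\,d\sigma .
\end{equation}
Dividing by $d\xi$ gives measures $dv$ and $d\sigma$ on the polytope $\Pi_\xi=\mathcal C\cap\{\xi=1\}$ and on its boundary. Put
$$
c_\xi=\frac{\sigma(\partial\Pi_\xi)}{v(\Pi_\xi)},\qquad
\mathcal L(\phi)=\int_{\partial\Pi_\xi}\phi\,d\sigma-c_\xi\int_{\Pi_\xi}\phi\,dv .
$$
By \eqref{VS}, $d\log\bH$ is $n(n+1)$ times the difference between the barycenters of $dv$ and $d\sigma$. So $\xi$ is critical exactly when $\mathcal L$ vanishes on affine functions.

Fix an interior point $o$ of $\Pi_\xi$. A continuous convex function $\phi$ is \emph{normalized} if $\phi\geq\phi(o)=0$. For such $\phi$, integration along rays from $o$ gives $\int\phi\,dv\leq C\int\phi\,d\sigma$.

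We use the following theorem. Here $G$ is the identity component of the group of automorphisms preserving $\xi$ and the transverse holomorphic structure. The group $K\subset G$ is maximal compact and contains the flow of $\xi$, and $d_{1,G}$ is the $L^1$-Finsler distance on potentials modulo $G$.

\begin{thm}[{\cite[Theorem 1]{He}, see also \cite{HL}}]\label{he}
Suppose that the Futaki invariant vanishes. Suppose also that, on $K$-invariant potentials, the $K$-energy is bounded below and tends to $+\infty$ as $d_{1,G}(0,\cdot)\to\infty$. Then there is a cscS metric with Reeb field $\xi$ and the given complex cone.
\end{thm}

The next consequence follows from a standard argument of Donaldson \cite{Do}; compare \cite{Le2}.

\begin{mt}\label{exist}
Let $\xi$ be a critical point of $\bH$. Suppose that there is $c'>c_\xi$ such that
$$
\int_{\partial\Pi_\xi}\phi\,d\sigma\geq c'\int_{\Pi_\xi}\phi\,dv
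$$
for all normalized $\phi$. Then $\xi$ is cscS.
\end{mt}

\begin{proof}
Choose $K\supset T$. The Futaki invariant vanishes on $\mathfrak t$. It is a character of a Lie algebra spanned by $\mathfrak t^{\mathbb C}$ and by nonzero weight spaces of $T$, so it vanishes identically.

The Legendre transform identifies $T$-invariant potentials with symplectic potentials $\phi$ on $\Pi_\xi$ \cite{Do,MSYt,Le}. Up to constants, the $K$-energy becomes
$$
\mathcal M(\phi)=-\int\log\det(\phi_{ij})\,dv+2\mathcal L(\phi),
$$
and the $L^1$-norm of a variation becomes $\int|\dot\phi|\,dv$. Adding an affine function to $\phi$ corresponds to adding a constant and acting by $T^{\mathbb C}$, and it does not change $\mathcal M$. So we may assume that $\phi$ is normalized.

Let $\phi_0$ be the reference potential. Its transverse scalar curvature $S_0$ is bounded, and Donaldson's integration by parts formula gives
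$$
\int\phi_0^{ij}\phi_{ij}\,dv=2\int\phi\,d\sigma-\int S_0\,\phi\,dv\leq C\int\phi\,d\sigma .
$$
By concavity of $\log\det$, for every $\epsilon>0$,
$$
\log\det(\phi_{ij})\leq\log\det(\phi_{0,ij})+\epsilon\,\phi_0^{ij}\phi_{ij}-n-n\log\epsilon .
$$
By hypothesis, $\mathcal L(\phi)\geq(1-c_\xi/c')\int\phi\,d\sigma$. Taking $\epsilon$ small, we get $\mathcal M(\phi)\geq C^{-1}\int\phi\,d\sigma-C$. The segment from $\phi_0$ to $\phi$ shows that
$$
d_{1,G}\leq C\int|\phi-\phi_0|\,dv\leq C'\Big(1+\int\phi\,d\sigma\Big).
$$
Hence Theorem \ref{he} applies.
\end{proof}

\section{Finiteness in dimension five}\label{s3}

\noindent{\bf Proof of Theorem \ref{thm1}.} The second assertion follows from the first and \cite{JZ}. If $\dim T=1$, there is only one ray. If $\dim T=2$, then $\bH$ is a nonconstant rational function of one variable, and it has finitely many critical points \cite{BHL}. It remains to treat toric $5$-manifolds.

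Let $v_i$ be generators of the extreme rays of $\mathcal C\subset\R^3$ in cyclic order, and put $\lambda_i=\pr{\xi}{v_i}$. Any three $\lambda_i$ are linearly independent. For any triangulation of the polygon by diagonals, \eqref{VS} gives
$$
\bV=\sum_{\text{triangles }ijl}\frac{|\det(v_i,v_j,v_l)|}{\lambda_i\lambda_j\lambda_l},\qquad
\bS=\sum_i\frac{\sigma_i}{\lambda_i\lambda_{i+1}},\quad \sigma_i>0 .
$$
Let $Z$ be the set of critical points of $f=\bS-\frac23\bV$ in $\{\xi\in\mathbb C^3:\prod\lambda_i\neq0\}$. Every critical ray of $\bH$ meets $Z$, at the point where $\bS=\bV$. Euler's identity gives $\bS=\bV=3f$ on $Z$, and $f$ is constant on each irreducible component of $Z$. It suffices to show that a component on which $\bS=\bV=c\neq0$ is bounded, because it is then a point.

Suppose that $R=|\xi|\to\infty$ along a sequence in such a component, with $\xi/R\to p$. Let $I=\{i:\lambda_i(p)=0\}$, so that $|I|\leq2$. If $I$ is empty, then $\bV\to0$. If $I=\{i,i+1\}$, then $\lambda_i\lambda_{i+1}\bS\to\sigma_i$ while $\lambda_i\lambda_{i+1}\bV\to0$. Both cases are impossible. So $I$ is a single index or a pair of nonadjacent indices.

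Choose a triangulation containing the triangle $(i-1,i,i+1)$ for each $i\in I$, and let $T_i$ be the corresponding term of $\bV$. The two terms of $\bS$ containing $\lambda_i$ add up to $a_iT_i$, where $a_i$ is a positive combination of $\lambda_{i-1}$ and $\lambda_{i+1}$. With $b_i=a_i-\frac23=O(R)$, we have $\sum_{i\in I}T_i=c+O(R^{-3})$ and
\begin{equation}\label{df}
0=df=\sum_{i\in I}T_i\Big(da_i-b_i\frac{d\lambda_i}{\lambda_i}+O(|b_i|/R)\Big)+O(R^{-3}).
\end{equation}
Pass to a subsequence along which one index $i\in I$ maximizes $|T_i|$. Then $|T_i|\geq|c|/3$, and hence $\lambda_i=O(R^{-2})$. Evaluate \eqref{df} on a fixed vector on which $\lambda_i=1$ and the other form indexed by $I$, if there is one, vanishes. This gives $b_i=O(\lambda_i)$, so $b_i\to0$.

If $I=\{i\}$, evaluate \eqref{df} on a vector with $\lambda_i=0$ and $a_i=1$. We get $T_i(1+o(1))=o(1)$, a contradiction.

Suppose that $I=\{i,j\}$. Since $a_i$ stays bounded, $a_i(p)=0$, so $a_i=\alpha\lambda_i+\beta\lambda_j$ for constants $\alpha,\beta$. Then $\beta\lambda_j\to\frac23$. Thus $\beta\ne0$, $\lambda_j$ stays away from zero, and $T_j=O(R^{-2})$. Evaluating \eqref{df} on a vector with $\lambda_i=0$ and $\lambda_j=1$ gives $T_i(\beta+o(1))=O(R^{-1})$, again a contradiction. \hfill$\Box$

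\section{Construction of the moment cones}\label{s4}

Fix $r\geq3$. A \emph{form} is a homogeneous polynomial in $Y\in\R^r$. Write $\one=(1,\dots,1)$ and
$$
s=\frac1r\sum Y_j,\quad z=Y-s\one,\quad w=\prod Y_j,\quad a=\sum\frac1{Y_j},\quad D=\sum\frac{\partial}{\partial Y_j},
$$
and let $\Delta=\{Y\geq0,\ s=1\}$. We will choose a large even integer $m$, and then a much larger integer $k$. The dimension is given by $n+1=rk+m$.

On $\R^{rk}$ we use coordinates $y_{jl}$, with $1\leq j\leq r$ and $1\leq l\leq k$, and we set $Y_j=\frac1k\sum_ly_{jl}$. For $x\in\R^r_{>0}$, let $\xi_x=\sum y_{jl}/x_j$. Every polynomial $f$ satisfies
\begin{equation}\label{E}
\int_{y\geq0}f(Y)e^{-\xi_x}dy=w(x)^k(Ef)(x),
\end{equation}
where $E$ is the linear operator with
$$
EY^\alpha=Y^\alpha\prod_j\frac{k(k+1)\cdots(k+\alpha_j-1)}{k^{\alpha_j}} .
$$
On forms of a fixed degree, $E$ tends to the identity as $k\to\infty$.

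\subsection{The prescribed data}
On $\Delta$ we have $w=1-\frac12|z|^2+O(|z|^3)$ and $1-w\geq C^{-1}|z|^2$. Near $\one$ we also have $a=r+|z|^2+O(|z|^3)$. Therefore, for a large integer $C_0$, the polynomial
$$
u=(2r+1)\Big(1-\frac{w-1}{r}\Big)-wa\,(2-w)+C_0(w-1)^2
$$
satisfies, on $\Delta$,
\begin{equation}\label{u}
u=r+1+\frac{|z|^2}{2r}+O(|z|^3),\qquad u\geq r+1+\frac{|z|^2}{4r}.
\end{equation}
By P\'olya's theorem \cite{Po}, a form that is positive on $\Delta$ has all its coefficients positive after multiplication by any high power of $s$. So for all large $m>2r$, the form of degree $m-1$ that equals $u$ on $\Delta$ has positive coefficients. Fix such an even $m$.

Put $\rho=1-k^{-6}$, and let $Q$ be the form of degree $m-1$ given on $\Delta$ by
\begin{equation}\label{Q}
Q=(2r+1)\Big(1-\frac{k}{n+1}\,\frac{w-\rho}{\rho}\Big)-wa\,\frac{2\rho-w}{\rho^2}+C_0(w-\rho)^2 .
\end{equation}
Define
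$$
\mu=E^{-1}s^m,\qquad q=kE^{-1}Q,\qquad U=q/\mu .
$$
Let $\bar U$ be the mean of $U$ on $\{y\geq0,\ s=1\}$ with respect to $\mu\,dy$, and let $U_0=\min_\Delta U$.

\begin{yl}\label{data}
For large $k$, the coefficients of $q$ are positive rational numbers, $\bar U=O(k)$, and $\bar U\leq U_0+\frac12$.
\end{yl}

\begin{proof}
As $k\to\infty$, we have $\mu\to s^m$, and $q/k$ tends to the form of degree $m-1$ extending $u$. This gives the first two claims, and shows that $u_k=U/k$ converges to $u$ in $C^3(\Delta)$.

The function $u_k$ is symmetric in the $Y_j$, so its gradient along $\Delta$ vanishes at $\one$. By \eqref{u}, for large $k$,
$$
0\leq u_k-u_k(\one)\leq\Big(\frac1{2r}+o(1)\Big)|z|^2+C|z|^3 .
$$
Under Lebesgue measure on $\{y\geq0,\ s=1\}$, the vector $Y/r$ has the Dirichlet distribution with parameters $(k,\dots,k)$. So the mean of $|z|^2$ is $r(r-1)/(rk+1)$, and the mean of $|z|^3$ is $O(k^{-3/2})$. Hence $\bar U-U_0\leq\frac{r-1}{2r}+o(1)$.
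\end{proof}

\subsection{Polytopes of volume $\mu$}
Let $\Gamma=\{\pm1\}^m$ act on $\R^m$ by sign changes.

\begin{dy}
An \emph{admissible family} is a family of $\Gamma$-invariant polytopes
$$
\{t\in\R^m:\ \pr{\nu_F}{t}+h_F(Y)\geq0\text{ for all }F\},\qquad Y\geq0,\ Y\neq0,
$$
where the $h_F$ are linear forms, and all members are Delzant polytopes with the same normal fan and with primitive normals $\nu_F$.
\end{dy}

The volume of such a family is a form of degree $m$. Let $A_F(Y)$ be the lattice volume of the facet $F$, and let $B_F(Y)=\int_Ft$ be its first moment for the lattice measure. Then $A_F$ is a form of degree $m-1$, and $B_F$ is an $\R^m$-valued form of degree $m$. The derivative of the volume with respect to $h_F$ is $A_F$.

To \emph{cut} a face $G$ of codimension at least two by a small linear form $\eps$ with positive coefficients means to impose the inequality
$$
\sum_{F\supset G}\big(\pr{\nu_F}{t}+h_F\big)\geq\eps .
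$$
This is a toric blow-up. We always cut a whole $\Gamma$-orbit of pairwise disjoint faces, so admissibility is preserved. Cutting one vertex removes the volume $\eps^m/m!$. It creates a facet of lattice volume $\eps^{m-1}/(m-1)!$, and it lowers the lattice volume of each of the $m$ adjacent facets by the same amount.

\begin{yl}\label{base}
There is a $\Gamma$-invariant Delzant polytope $P$ of volume $1$, with no vertex on a coordinate hyperplane and with a facet $\{t_i=\mathrm{const}>0\}$ for each $i$, for which the following holds. For large $k$ there is an admissible family $P_k(Y)$ with the normal fan of $P$ such that:
\begin{enumerate}[\rm(i)]
\item $P_k(Y)\to P$ uniformly in $Y\in\Delta$ as $k\to\infty$;
\item the volume of $P_k$ is $\mu$;
\item for fixed $k$, every form sufficiently close to $\mu$ is the volume of an admissible family with the same fan, which tends to $P_k$ as the form tends to $\mu$.
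\end{enumerate}
\end{yl}

\begin{proof}
We use the variables $s$ and $\zeta=z/\sqrt k$. The form $\mu/m!$ is the coefficient of $\theta^m$ in $\prod_j\Phi(\theta Y_j/r)$, where
$$
\Phi(X)=\sum_{i\geq0}\frac{k^iX^i}{i!\,k(k+1)\cdots(k+i-1)} .
$$
Since $X\Phi''/k+\Phi'=\Phi$, the series $\Psi=\Phi'/\Phi$ satisfies $\Psi+X(\Psi'+\Psi^2)/k=1$. By induction,
$$
\log\Phi=X-\frac{X^2}{2(k+1)}+\sum_{i\geq3}O(k^{1-i})X^i .
$$
Substituting $Y=s\one+\sqrt k\,\zeta$, we see that $\prod_j\Phi(\theta Y_j/r)$ tends coefficientwise to $\exp(\theta s-\theta^2|\zeta|^2/2r^2)$. This is the generating function of the Hermite polynomials, whose zeros are real, simple and symmetric about zero. Hence, as a form in $(s,\zeta)$,
$$
\mu\longrightarrow\mu_\infty=\prod_{i=1}^{m/2}(s^2-d_i^2|\zeta|^2),\qquad 0<d_1<\dots<d_{m/2}.
$$

Let $G$ be the mean of $(s+\pr{\omega}{\zeta})^m$ over a standard Gaussian vector $\omega$. These powers span the forms of degree $m$, and the Gaussian measure has full support. So $G$ lies in the interior of the convex cone that they generate. We may therefore write $G=\sum c_\eps\eps^m$, with $c_\eps>0$ and finitely many $\eps=s+\pr{\omega}{\zeta}$ whose $m$-th powers span. Since $G$ is a form in $s^2$ and $|\zeta|^2$, for small $\eta>0$ we have
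\begin{equation}\label{factor}
\mu_\infty+\eta G=(1+\eta)\prod_{i=1}^{m/2}(s^2-d_i'^2|\zeta|^2),\qquad d_i'>0 .
\end{equation}

Take a centered square of side $\lambda$, and successively cut $J\geq r-1$ orbits of vertices by $\eps_1,\dots,\eps_J$. The area of the resulting polygon is $\lambda^2-2\sum\eps_j^2$, a quadratic form of signature $(1,J)$. Fix one such polygon, of area $A$. For any $d'>0$ we can choose $\lambda,\eps_1,\dots,\eps_J$ as linear functions of $(s,\zeta)$ so that $(1,0)$ gives this polygon and the area is $A(s^2-d'^2|\zeta|^2)$. A product of $m/2$ such polygons, suitably scaled, has volume \eqref{factor} for $(s,\zeta)$ near $(1,0)$.

Choose $J$ so that the product has enough vertices, and then choose $\eta$ small. For each $\eps$, cut a different orbit of vertices by $(2^{-m}m!\,\eta c_\eps)^{1/m}\eps$. The volume becomes $\mu_\infty$. Let $P$ be the polytope at $(1,0)$.

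Since the $\eps^m$ span, a small affine change of the $c_\eps$ produces any given volume form close to $\mu_\infty$. In particular, it produces $\mu$ for large $k$, and also all forms near $\mu$. Finally, $\zeta=O(k^{-1/2})$ on $\Delta$, which gives admissibility and (i).
\end{proof}

Subdivide $P$ barycentrically, representing each face by the arithmetic mean of its vertices. For a vertex $v$ of $P$, let $\chi_v$ be the following piecewise linear function. It equals $1/N_G$ at the point representing a proper face $G\ni v$ with $N_G$ vertices, and it vanishes at all other vertices of the subdivision. Then $t=\sum\chi_v(t)v$, and $\sum\chi_v$ is the gauge function of $P$, whose integral is $m/(m+1)$. Thus the numbers
$$
\pi_v=\frac{m+1}{m}\int_P\chi_v
$$
are positive and $\Gamma$-invariant, and their sum is $1$. We write $v(Y)$ for the vertex of $P_k(Y)$ corresponding to $v$.

A facet is called \emph{free} if its $\Gamma$-orbit has $2^m$ elements. From now on $k$ is large and fixed.

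\begin{mt}\label{family}
For every $\delta>0$ there is an admissible family $\tilde P(Y)$ of volume $\mu$, with rational forms $h_F$, which is within Hausdorff distance $\delta$ of $P_k(Y)$ on $\Delta$ and has the following properties.
\begin{enumerate}[\rm(a)]
\item There are $\Gamma$-invariant numbers $\beta_F\geq0$, supported on disjoint sets of facets $\mathcal F_v$ indexed by the vertices of $P$. For $Y\in\Delta$, the facets in $\mathcal F_v$ lie within distance $\delta$ of $v(Y)$, and $\sum_{F\in\mathcal F_v}\beta_FA_F=\pi_vq$.
\item The pairs $(A_F,B_F)$ with $F$ free span the space of all pairs consisting of a form of degree $m-1$ and an $\R^m$-valued form of degree $m$.
\item If $\mathcal A$ is the $\Z$-span of the $A_F$ with $F$ free, then $\sum_FA_F\in2^m\mathcal A$.
\end{enumerate}
\end{mt}

\begin{proof}
All cuts below have rational coefficients and take place very near the vertices $v(Y)$. In particular, all new facets are free.

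\emph{Step 1.} By repeatedly cutting vertices by small multiples of $s$, we create as many vertices as we need near each $v(Y)$. We can also create as many as we need on each facet $\{t_i=\mathrm{const}>0\}$. The numbers needed depend only on $r$ and $m$.

Given linear forms $\eps_1,\dots,\eps_{m-1}$ with positive coefficients, we construct a facet whose lattice volume is nearly proportional to $\eps_1\cdots\eps_{m-1}$. Let $G_0$ be a vertex. Given a face $G_{j-1}$ of dimension $j-1$, cut it by $\eta_j\eps_j$. Let $G_j$ be the intersection of the new facet with all but two of the facets that contained $G_{j-1}$. Then $G_j$ is fibered over a segment of lattice length $\eta_j\eps_j$, with fibers of lattice volume $\operatorname{vol}(G_{j-1})+O(\eta_j)$. If $\eta_1\gg\eta_2\gg\cdots$, the facet $G_{m-1}$ therefore has lattice volume $(1+o(1))\prod\eta_j\eps_j$.

Take each $\eps_j$ close to one of the coordinates of $Y$. We obtain facets whose lattice volume, after rescaling, is as close as we like to any given monomial of degree $m-1$. Do this near each $v(Y)$ for every monomial, using separate vertices, and let $\mathcal F_v$ be the resulting set of facets. Since $q$ has positive coefficients, $\pi_vq$ is a positive combination of their lattice volumes. This gives (a).

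These cuts remove a small rational form $\Xi$ from the volume. The same cuts can be made on every family sufficiently close to $P_k$. They remove the same $\Xi$ and give the same $A_F$ for $F\in\mathcal F_v$, because the tangent cones at the vertices do not change.

\emph{Step 2.} Let $\mathcal E$ be a set of linear forms with positive integer coefficients whose $m$-th powers are a basis of the forms of degree $m$. By differentiation, their $(m-1)$-th powers span the forms of degree $m-1$.

Let $\kappa>0$ be very small compared with the cuts of Step 1. By Lemma \ref{base}(iii), some family near $P_k$ has volume $\mu+\Xi+\kappa\sum_{\mathcal E}\eps^m$. Approximate it by a rational family, and make the cuts of Step 1. We obtain a rational admissible family of volume
$$
\mu+\frac{2^m}{m!}\sum_{\eps\in\mathcal E}c_\eps\eps^m,
$$
where the $c_\eps$ are positive rational numbers of size $O(\kappa)$.

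\emph{Step 3.} For an integer $L$, let $\mathcal A_L$ be the $\Z$-span of the forms $(\eps/L)^{m-1}/(m-1)!$ with $\eps\in\mathcal E$. Choose $L$ so large and divisible that each $L^mc_\eps$ is a large integer, and that the sum $\sum A_F$ for the family of Step 2 lies in $2^m\mathcal A_L$.

By the Hilbert-Waring theorem \cite{Hi}, every positive integer is a sum of at most $g(m)$ positive $m$-th powers. So we can write $L^mc_\eps$ as a sum of at most $2m+g(m)$ powers $j^m$, among which $j=1$ and $j=2$ each occur at least $m$ times. For each term, cut a separate unused orbit of vertices by $j\eps/L$. For each $\eps$ and each $i$, we place one cut with $j=1$ and one with $j=2$ at vertices on the facet $\{t_i=\mathrm{const}>0\}$. All these cuts have size $O(\kappa^{1/m})$, so they are disjoint and miss the facets in the sets $\mathcal F_v$. The volume is now exactly $\mu$.

Each orbit of cuts changes $\sum A_F$ by an element of $2^m\mathcal A_L$. The cuts with $j=1$ show that $\mathcal A_L\subset\mathcal A$. This proves (c).

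For (b), sum the pairs $(A,B)$ over the orbit of a free facet $F$, with coefficients $1$ or $\gamma_i$, where $\gamma\in\Gamma$. The first choice gives a multiple of $(A_F,0)$, and these pairs span the first factor. The second choice isolates the $i$-th component of $B_F$. For a cut by $j\eps/L$ at a vertex on the facet $\{t_i=h(Y)\}$, this component is a nonzero multiple of
$$
\eps^{m-1}\Big(h-\frac{j\eps}{mL}\Big).
$$
Comparing $j=1$ with $j=2$ gives $\eps^m$, and these powers span.
\end{proof}

\subsection{The labels}
Put $b_F^*=h_F(\one)+\beta_F>0$. Since $\sum h_F(\one)A_F=D\mu$ and $b^*$ is $\Gamma$-invariant,
\begin{equation}\label{bstar}
\sum b_F^*A_F=D\mu+q,\qquad \sum b_F^*B_F=0 .
\end{equation}
Our moment cone is
$$
\mathcal C=\{(y,t)\in\R^{rk}\times\R^m:\ y\geq0,\ \pr{\nu_F}{t}+h_F(Y)\geq0\text{ for all }F\}.
$$

\begin{mt}\label{labels}
There are positive numbers $b_F$ that satisfy \eqref{bstar} in place of $b_F^*$, with $|b_F/b_F^*-1|<\delta$, such that the labels
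$$
y_{jl}\qquad\text{and}\qquad\ell_F=\big(\pr{\nu_F}{t}+h_F(Y)\big)/b_F
$$
generate a lattice for which $\mathcal C$ is good.
\end{mt}

\begin{proof}
We look for $b_F=n_F/R$ with positive integers $n_F$ and $R$. The equations are
\begin{equation}\label{system}
\sum n_FA_F=R(D\mu+q),\qquad \sum n_FB_F=0 .
\end{equation}
Choose $R_0$ so that $R_0(D\mu+q)\in2^m\mathcal A$ and every $R_0h_F$ has integer coefficients in $y$. We let $R$ run through the powers of $R_0$. Let $\mathcal K$ be the lattice of integer solutions of the homogeneous system. It spans the space of real solutions, because the system is rational.

\emph{Step 1: local conditions.} By Proposition \ref{family}(c), the system \eqref{system} has a $\Gamma$-invariant integer solution with $n_F=1$ for every non-free facet. A character $\prod_{i\in I}\gamma_i$ with $|I|\geq2$, placed on a free orbit and extended by zero, belongs to $\mathcal K$. Given a prime $p$, add the character $\gamma_1\gamma_2$ on each orbit where $p\mid n_F$. This gives a solution with no entry divisible by $p$.

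Any two coordinates are linearly independent on $\mathcal K$. Indeed, for two free facets this follows from the characters just described, since $2^{m-1}>m+1$. These characters vanish on the non-free facets, and by Proposition \ref{family}(b) the entries of a real homogeneous solution on the non-free facets can be prescribed arbitrarily.

\emph{Step 2: a sieve.} Let $N_0$ be a given positive integer. We claim that, for large $R$, there is a solution with $|n_F/(Rb_F^*)-1|<\delta$ whose entries are pairwise coprime and coprime to $N_0$.

Take $L>N_0$ so large that, for every prime $p>L$, any two coordinates map $\mathcal K$ onto $\mathbb F_p^2$. By Step 1 and the Chinese remainder theorem, there is a coset of $L!\,\mathcal K$ consisting of solutions whose entries have no prime factor $p\leq L$. It contains a point $n'$ at distance $O_L(1)$ from $Rb^*$. Let $(\kappa_i)$ be a basis of $\mathcal K$, and consider the points
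$$
n'+L!\sum j_i\kappa_i,\qquad 0\leq j_i<X=\lfloor\epsilon R\rfloor .
$$
For small $\epsilon=\epsilon(L,\delta)$ and large $R$, all of them satisfy the required inequalities. Their entries are positive and at most $CR$.

For a prime $p>L$, the proportion of these points with two given entries divisible by $p$ is at most $(1/p+1/X)^2$. Summing over $L<p\leq CR$ and over all pairs of entries gives $O(1/L)+O(R/X^2)$. This is less than $1$ if first $L$ and then $R$ is large, which proves the claim.

\emph{Step 3: goodness.} In the coordinates $(y,t')$ with $t'=Rt$, the functions
$$
y_{jl}\qquad\text{and}\qquad\ell_F'=\pr{\nu_F}{t'}+Rh_F(Y)
$$
are integral, and $\ell_F=\ell'_F/n_F$. Each extreme ray of $\mathcal C$ is generated by a vector $v$ whose $y$-part is a standard basis vector and whose $t'$-part is a vertex of the corresponding polytope $R\tilde P(Y)$. By the Delzant condition, $v$ is integral, and those of the functions $y_{jl}$, $\ell_F'$ that vanish at $v$ form a basis of $\Z^{n+1}\cap v^\perp$.

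The nonzero integers $\ell_F'(v)$ are $R/R_0$ times fixed integers. So all their prime factors divide an integer $N_0$ that is independent of $R$. Apply Step 2 with this $N_0$.

The labels generate the lattice $\Lambda=\Z^{n+1}+\sum\Z\,\ell'_F/n_F$. Suppose that $\ell=\ell_0+\sum j_F\ell'_F/n_F$ vanishes at $v$, where $\ell_0\in\Z^{n+1}$. Then $\sum j_F\ell'_F(v)/n_F$ is an integer. By coprimality, $n_F\mid j_F$ whenever $\ell'_F(v)\neq0$. Hence $\ell$ is the sum of an element of $\Z^{n+1}\cap v^\perp$ and an integer combination of the $\ell_F$ that vanish at $v$. So $\mathcal C$ is good.
\end{proof}

\section{Spheres of cscS metrics}\label{s5}

Let $M$ be the simply connected toric Sasakian manifold of dimension $2n+1$ defined by Proposition \ref{labels}. Put
$$
\Sigma=\{x\in\Delta:\ w(x)=\rho\}.
$$
This is a level set of the strictly concave function $\log w$ below its maximum, so it is a smooth $(r-2)$-sphere. The map $x\mapsto\xi_x$ embeds it in $\mathfrak t^+/\R_{>0}$.

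\begin{yl}\label{critical}
For every $x\in\Sigma$, $\xi_x$ is a critical point of $\bH$ on $\mathfrak t^+$, and $\bV(\xi_x)=\rho^k$.
\end{yl}

\begin{proof}
By \eqref{VS} and \eqref{E}, $\bV(\xi_x)=w^kE\mu=w^ks^m$, where all functions are evaluated at $x$. Integration by parts in $y_{jl}$ shows that the facets $\{y_{jl}=0\}$ together contribute $ka\bV-w^kED\mu$ to $\bS$. By \eqref{bstar}, the other facets contribute $w^kE(D\mu+q)$. Hence, for $x$ in the interior of $\Delta$,
$$
\bV=w^k,\qquad \bS=k(a+Q)\bV,\qquad \bH=k^{n+1}w^k(a+Q)^{n+1}.
$$
By \eqref{Q},
$$
a+Q=(2r+1)\Big(1-\frac{k}{n+1}\,\frac{w-\rho}{\rho}\Big)+\Big(C_0+\frac{a}{\rho^2}\Big)(w-\rho)^2 .
$$
So $\log\bH(\xi_x)$ equals a constant plus $O((w-\rho)^2)$ near $\Sigma$. By homogeneity, all its derivatives in $x$ vanish on $\Sigma$.

The labelled cone is invariant under the permutations of the $y_{jl}$ with $j$ fixed. Therefore the derivative of $\bH$ at $\xi_x$ vanishes in each direction $y_{jl}$. The derivative of $\bV$ in the direction $t_i$ vanishes because $\tilde P(Y)$ is $\Gamma$-invariant. So does that of $\bS$, by the same symmetry and because $\sum b_FB_F=0$.
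\end{proof}

\begin{mt}\label{stable}
If $k$ is large and $\delta$ is small enough, depending on $k$, then $\xi_x$ is cscS for every $x\in\Sigma$.
\end{mt}

\begin{proof}
We first work on $\Pi=\mathcal C\cap\{s=1\}$, with the base point $o$ given by $y_{jl}=1$, $t=0$. Let $\sigma^*$ be the boundary measure obtained by using $b^*$ in place of $b$. Write $\sigma^*=\sigma_0+\sigma_1$, where $\sigma_1$ is the part coming from the numbers $\beta_F$.

All labels defining $\sigma_0$ take the value $1$ at $o$. So, in polar coordinates about $o$, we have $dv=\tau^{n-1}d\tau\,d\sigma_0$ with $0\leq\tau\leq1$. In particular, both $\sigma$ and $\sigma^*$ have total mass $c\,v(\Pi)$, where
$$
c=n+\bar U=O(k).
$$
Let $\phi$ be normalized, and let $\tau\Pi$ be the image of $\Pi$ under the homothety with center $o$ and ratio $\tau$. Convexity along rays gives, as in \cite{ZZ},
\begin{equation}\label{radial}
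\int\phi\,d\sigma_0\geq(n+1)\int_\Pi\phi\,dv,\qquad
\int_{\Pi\setminus\tau\Pi}\phi\,dv\leq(1-\tau)\int\phi\,d\sigma_0 .
\end{equation}
Fix $\tau<1$ with $(1-\tau)(n+1)U_0\leq\frac18$. We claim that
\begin{equation}\label{claim}
\int\phi\,d\sigma_1\geq U_0\int_{\tau\Pi}\phi\,dv .
\end{equation}

To prove this, we may average $\phi$ over $\Gamma$. Fix $y$ with $s=1$, and write $\phi(y,\cdot)=\phi(y,0)+g$. Then $g$ is even and convex, so $g\geq g(0)=0$. On the slice over $y$, the part of $\sigma_1$ carried by $\mathcal F_v$ has mass $\pi_vq(Y)$. Its barycenter $p_v\in\tilde P(Y)$ is within distance $\delta$ of $v(Y)$.

Define $\Theta:P\to\tilde P(Y)$ by $\Theta(t)=\sum\chi_v(t)p_v$. For large $k$ and small $\delta$, the points $p_v$ are close to the vertices of $P$, and $\mu(Y)$ is close to $1$. So the Jacobian of $\Theta$ is at most $\frac{m+1}{m}\mu(Y)$ in absolute value. Since $g\circ\Theta\leq\sum\chi_v\,g(p_v)$, we get
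\begin{equation}\label{slice}
\int_{\Theta(P)}\phi(y,t)\,dt\leq\mu(Y)\Big(\phi(y,0)+\sum\pi_vg(p_v)\Big)=\mu(Y)\sum\pi_v\phi(y,p_v).
\end{equation}

The map $\Theta$ is within $\delta$ of the homeomorphism $\sum\chi_v\,v(Y)$ from $P$ onto $P_k(Y)$. By Brouwer's theorem, $\Theta(P)$ contains every point of $P_k(Y)$ at distance more than $\delta$ from the boundary. The slices of $\tau\Pi$ stay at distance at least $C^{-1}(1-\tau)$ from $\partial\tilde P(Y)$, with $C$ independent of $\delta$. So for small $\delta$ they lie in $\Theta(P)$. Now multiply \eqref{slice} by $U(Y)\geq U_0$, apply Jensen's inequality on each $\mathcal F_v$, and integrate over $y$. This proves \eqref{claim}.

From \eqref{radial}, \eqref{claim} and Lemma \ref{data} we obtain
\begin{align*}
\int\phi\,d\sigma^*
&\geq\big(1-(1-\tau)U_0\big)\int\phi\,d\sigma_0+U_0\int_\Pi\phi\,dv\\
&\geq\Big(n+\frac78+U_0\Big)\int_\Pi\phi\,dv\ \geq\ \Big(c+\frac38\Big)\int_\Pi\phi\,dv .
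\end{align*}
This inequality has a relative margin of at least $1/(Ck)$.

Take $\delta\leq k^{-2}$, so that replacing $\sigma^*$ by $\sigma$ changes the left side by a factor $1+O(k^{-2})$. For $x\in\Sigma$ we have $|x-\one|=O(k^{-3})$, so $\xi=\xi_x/(rk)$ equals $1+O(k^{-3})$ on $\Pi$. Extension by homogeneity of degree one identifies normalized functions on $\Pi_\xi$ with those on $\Pi$, the base points being taken on the same ray. Under this identification, the integrands defining $\int\phi\,dv$, $\int\phi\,d\sigma$ and the two total masses are multiplied by powers $\xi^{-j}$ with $n\leq j\leq n+2$. These factors are $1+O(k^{-2})$.

So for large $k$ the inequality required in Proposition \ref{exist} holds on $\Pi_\xi$. Together with Lemma \ref{critical}, this shows that $\xi_x$ is cscS.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}.} Choose an odd $r\geq d+2$. The construction works for every large even $m$ and every $k\geq k(m)$. Since $r$ is odd, any $r$ consecutive even values of $m$ cover all residues modulo $r$. So $n=rk+m-1$ takes every sufficiently large value. By Proposition \ref{stable}, the sphere $\Sigma$, which contains an embedded $d$-sphere, consists of cscS rays.

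It remains to compare these structures. By Lemma \ref{critical} they all have the same volume, so an isomorphism up to transverse homothety between two of them is an isomorphism. It therefore preserves the set of periods of closed Reeb orbits.

If an element of $T$ fixes a point of $M$, it fixes the closure of the corresponding stratum, and hence the circle over some extreme ray of $\mathcal C$. So the periods of $\xi_x$ are the positive integer multiples of the finitely many numbers $2\pi/\pr{\xi_x}{v}$, where $v$ runs over the primitive generators of the extreme rays. They form a discrete set. For each $j$, they include a number $C_jx_j$ with $C_j>0$ independent of $x$. If the structures at $x$ and $x'$ are isomorphic, then each $C_jx_j'$ lies in the discrete set of periods of $\xi_x$. Since $x'$ is bounded, this leaves only finitely many $x'$. \hfill$\Box$

\end{document}
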